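\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}

\title[Obstructions in every degree and genus]{Obstructions to deforming curves of prescribed degree and genus on a $3$-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a smooth complex projective $3$-fold with $H^1(V,\cO_V)=0$. We prove that every singularity of the Hilbert scheme of $V$ at a smooth curve reappears, with its scheme structure, at smooth connected curves of every admissible degree $d$ and every genus $g$ with $Amd\le g\le d^2/(Am)$. Here $m$ is the regularity of the given curve and $A$ depends only on $V$. The same holds for irreducible components, with their multiplicities. As an application, once $\mu=\min(g/d,d^2/g)$ is large, the Hilbert scheme of smooth connected curves of degree $d$ and genus $g$ on $V$ has at least $2^{c\mu^3}$ generically non-reduced components, and at least $2^{c\mu^3}$ generically smooth ones.
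\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\PP^N$ be a smooth connected projective $3$-fold over $\mathbb C$, and let $\Hilb^{sc}_{d,g}V$ be the Hilbert scheme of smooth connected curves of degree $d$ and genus $g$ in $V$. A curve $C\subset V$ is \emph{obstructed} if $\Hilb V$ is singular at $[C]$. Mumford \cite{Mumford} discovered that $\Hilb^{sc}_{14,24}\PP^3$ has a generically non-reduced component, so that all curves in a whole component are obstructed. Further components of this kind for $\PP^3$ appear in \cite{GP,Kleppe87,Ellia,KO,Dan}. Mukai and Nasu \cite{MN} extended the example to many uniruled $3$-folds. Nasu \cite{Nasu3,NasuFano} then treated curves on a $K3$ surface in a Fano $3$-fold, and obtained infinitely many non-reduced components for quartic $3$-folds and for the other prime Fano $3$-folds.

In the works of Mukai and Nasu the obstruction comes from a rational or an elliptic curve in special position with respect to $C$, on a surface $S$ with $C\subset S\subset V$. This ties down the degree and the genus of $C$. For instance, the components in \cite[\S5]{Nasu3} built from a conic on a quartic $3$-fold have $(d,g)=(6n,3n^2+1)$. It is natural to ask whether a given kind of obstruction is confined to special pairs $(d,g)$, and how many components a typical $\Hilb^{sc}_{d,g}V$ has.

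In this paper we show that whatever happens once happens for almost all pairs $(d,g)$ in a linear-to-quadratic range. Two pointed schemes have the \emph{same singularity type} if their complete local rings become isomorphic after adjoining finitely many power series variables to each (cf.~\cite{Vakil}). The \emph{multiplicity} of an irreducible component is the length of the local ring at its generic point. Let
$$
\mathcal H_m\subset\Hilb V
$$
be the open subscheme of reduced curves that have embedding dimension at most $2$ at each point and whose ideal sheaf in $\PP^N$ is $m$-regular. Every smooth or nodal curve, connected or not, belongs to some $\mathcal H_m$. Finally, let $\delta$ be the greatest common divisor of the degrees of the unobstructed smooth connected curves in $V$. If $V$ is Fano, the degree of every curve is divisible by $\delta$ (Remark~\ref{rmk:delta}).

\begin{thm}\label{thm:main}
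Suppose that $H^1(V,\cO_V)=0$. There is a constant $A$, depending only on $V\subset\PP^N$, with the following property. Let $m,d,g$ be positive integers such that $\delta$ divides $d$ and
\begin{equation}\label{eq:range}
Am\,d\ \le\ g\ \le\ \frac{d^2}{Am}.
\end{equation}
\begin{enumerate}
\item For every $[\Gamma]\in\mathcal H_m$ there is a smooth connected curve $C\subset V$ of degree $d$ and genus $g$ such that $\Hilb V$ has the same singularity type at $[C]$ and at $[\Gamma]$.
\item There is an injection, preserving multiplicities, from the set of irreducible components of $\mathcal H_m$ to the set of irreducible components of $\Hilb^{sc}_{d,g}V$.
\end{enumerate}
\end{thm}

No assumption is made on $K_V$, and $V$ need not contain rational or elliptic curves. The powers of $d$ in \eqref{eq:range} cannot be improved. Indeed, one always has $g<d^2/2$, while $\Hilb^{sc}_{d,g}\PP^3$ is irreducible and generically smooth for $g\le d-3$ \cite{Ein}.

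Since $A$ does not depend on $m$, the theorem can be applied to a large collection of curves at once.

\begin{cor}\label{cor:main}
Suppose that $H^1(V,\cO_V)=0$. There are constants $\mu_0,c>0$ with the following property. If $\delta$ divides $d$ and
$$
\mu:=\min\left(\frac gd,\ \frac{d^2}g\right)\ge\mu_0,
$$
then $\Hilb^{sc}_{d,g}V$ has
\begin{enumerate}
\item[(a)] at least $2^{c\mu^3}$ generically smooth irreducible components, and
\item[(b)] at least $2^{c\mu^3}$ generically non-reduced irreducible components, each of multiplicity two.
\end{enumerate}
\end{cor}

The general member $C$ of a component $W$ in (b) satisfies $h^0(N_{C/V})=\dim W+1$, as in Mumford's example.

\begin{ex}
Let $V$ be $\PP^3$ or any smooth quartic $3$-fold, so that $\delta=1$. Then $\Hilb^{sc}_{d,g}V$ has a generically non-reduced component for all $(d,g)$ with $\mu_0d\le g\le d^2/\mu_0$. For $g=\lfloor d^{3/2}\rfloor$ and $d$ large, the number of such components is at least $2^{c'd^{3/2}}$ for some $c'>0$.
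\end{ex}

For comparison, Gruson and Peskine \cite{GP} determined the pairs $(d,g)$ of smooth curves in $\PP^3$, and Chen \cite{Chen} proved that every smooth projective $3$-fold contains smooth curves of all large genera, without prescribing the degree. Ellia, Hirschowitz and Mezzetti \cite{EHM} showed that the number of components of $\Hilb^{sc}_{d,g}\PP^3$ is not bounded by a polynomial. Theorem~\ref{thm:main} does not say which singularities occur on $\Hilb V$ in the first place. In particular, we do not decide whether Murphy's law \cite{Vakil} holds for curves in complex $\PP^3$.

The curve $C$ is constructed on a surface $S$ containing $\Gamma$ together with some unobstructed auxiliary curves. Several ingredients have precedents. The passage from $\Gamma$ to $C$ through a line bundle on $S$ is a weighted form of the semiregularity argument of Dan \cite{Dan} (cf.~\cite{Bloch}), and is related to Kleppe's invariance of obstructedness under liaison \cite{KleppeLiaison}. Sums of squares are used to fill out a range of genera in \cite{GP} and \cite{Chen}, and the latter also uses auxiliary curves whose genera differ by one. Our bound for negative curves on $S$ adapts the method of Clemens, Ein and Xu \cite{Clemens,EinGeneric,Xu}.

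The paper is organized as follows. In \S\ref{sect:prelim} we normalize the embedding and collect facts on regularity. In \S\ref{sect:transfer} we give a criterion for two curves on a surface to have the same singularity type. The auxiliary curves are constructed in \S\ref{sect:aux}. In \S\ref{sect:fibred} we bound the negative curves on a fibred surface and prove Theorem~\ref{thm:main}. In \S\ref{sect:nonreduced} we obtain a component of multiplicity two from a surface with one node, and prove Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sect:prelim}

Throughout, $H^1(V,\cO_V)=0$. We write $H$ for the hyperplane class and for its restrictions, and put $h=H^3$. A \emph{curve} is a closed subscheme of $V$ of pure dimension one. A subscheme is \emph{$r$-regular} if its ideal sheaf in $\PP^N$ is. For a curve $X$ and $r\ge1$, this means that
$$
H^0(\PP^N,\cO(r-1))\longrightarrow H^0(\cO_X(r-1))\ \text{ is surjective, and }\ H^1(\cO_X(r-2))=0 .
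$$
A smooth morphism preserves singularity types. Under such a morphism, each component of the source dominates a component of the target of the same multiplicity.

\subsection{Normalization of the embedding}

Suppose that we replace $H$ by $eH$ and use the complete linear system. Then degrees and $\delta$ are multiplied by $e$, and an $m$-regular curve becomes $(m+2)$-regular. This only changes the constants in Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. We therefore assume from now on that $V$ is projectively normal, that $H\pm K_V$ are ample, and that $H^i(\cO_V(k))=0$ for $i,k>0$. Then $V$ is $5$-regular, and the Kodaira vanishing theorem gives
\begin{equation}\label{eq:vanishing}
H^1(\cO_V(k))=0\ \text{ for all }k,\qquad H^2(\cO_V(k))=0\ \text{ for }k\ne0 .
\end{equation}
In particular $H^1(\cO_S)=0$ for every $S\in|sH|$ with $s>0$.

\subsection{Regularity}

We use two results of Sidman \cite[\S1]{Sidman}. Suppose that two coherent sheaves on a projective space are $r$-regular and $r'$-regular, and that one of them is locally free outside a set of dimension at most $2$. Then their tensor product is $(r+r')$-regular. Secondly, if $r_i$-regular subschemes have finite pairwise intersections, then their union is $(\sum r_i)$-regular.

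\begin{lem}\label{lem:reg}
Let $X\subset V$ be an $r$-regular subscheme of dimension at most one, and let $s\ge r+3$.
\begin{enumerate}
\item $H^1(\cI_{X/V}(s))=0$, and $H^0(\omega_V(s))\to H^0(\omega_V(s)|_X)$ is surjective.
\item If $[X]\in\mathcal H_r$, then a general $S\in|sH|$ containing $X$ is smooth.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion of (1) follows from \eqref{eq:vanishing}. The sheaf $\omega_V$ is $4$-regular, so $H^1(\cI_{X/\PP^N}\otimes\omega_V(s))=0$. The kernel of the surjection from this tensor product onto $\cI_{X/V}\,\omega_V(s)$ is supported on $X$, and so has no $H^2$. Hence $H^1(\cI_{X/V}\,\omega_V(s))=0$, which proves (1).

In (2), $\cI_{X/V}(s)$ is globally generated, so $S$ is smooth outside $X$. On the smooth locus of $X$, a general section of the rank two bundle $N_{X/V}^\vee(s)$ has no zero. At each of the finitely many singular points of $X$, some local equation of $X$ has nonzero differential.
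\end{proof}

A curve \emph{of type $(1,\ell)$} is a smooth complete intersection of a member of $|H|$ and a member of $|\ell H|$. It is connected and $(\ell+4)$-regular, and has degree $\ell h$. By \eqref{eq:vanishing} and the Koszul complex, all its first order deformations come from varying the two equations. Hence it is unobstructed. On a smooth $S\in|sH|$ containing it, its self-intersection number is $\ell h(\ell+1-s)$.

\subsection{Hilbert-flag schemes}

Consider the scheme of pairs $(X,S)$ with $X\subset S$ and $S\in|sH|$. We use the following standard fact (cf.~\cite{Kleppe87}).

\begin{lem}\label{lem:flag}
If $H^1(\cI_{X/V}(s))=0$, then the projection from this scheme to $\Hilb V$ is smooth at $(X,S)$.
\end{lem}

\begin{proof}
Given a lift of $X$ over a small extension of Artin rings, the obstruction to lifting the equation of $S$ to the ideal of the lift lies in $H^1(\cI_{X/V}(s))$.
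\end{proof}

\section{A criterion for equality of singularity types}\label{sect:transfer}

\begin{prop}\label{prop:transfer}
Let $D=D_1\sqcup\dots\sqcup D_k$ be an $r$-regular curve on a smooth surface $S\in|sH|$, where $s\ge r+3$. Let $w_1,\dots,w_k$ be nonzero integers, and put
$$
L=nH-\sum w_iD_i .
$$
Suppose that $L-(s+3)H$ is nef. Then $|L|$ is base point free, and its general member $C$ is smooth and connected. Moreover:
\begin{enumerate}
\item The pointed schemes $(\Hilb V,[C])$ and $((\Hilb V)^k,([D_i])_i)$ are joined by a chain of morphisms that are smooth at the marked points.
\item Let $\mathcal U$ be a Zariski neighbourhood of $([D_i])_i$. Every curve $C'$ in some Zariski neighbourhood of $[C]$ lies on a smooth $S'\in|sH|$ on which $C'\sim nH-\sum w_iD_i'$, for some $([D_i'])_i\in\mathcal U$ with $D_i'\subset S'$.
\end{enumerate}
\end{prop}

\begin{proof}
The divisors $L-K_S-2H$ and $L-sH$ are ample. By the Kodaira vanishing theorem, $\cO_S(L)$ is $0$-regular and
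$$
H^1(S,L)=H^1(S,sH-L)=0 .
$$
Thus $L$ is ample and globally generated, and $C$ is smooth and connected.

Let $\mathcal P$ be the relative Picard scheme of the family of smooth members of $|sH|$. Let $\mathcal F_C$ and $\mathcal F_D$ be small neighbourhoods of $(C,S)$ and $(D_1,\dots,D_k,S)$ in the corresponding Hilbert-flag schemes. We have morphisms
$$
\Hilb V\ \longleftarrow\ \mathcal F_C\ \overset{\alpha}\longrightarrow\ \mathcal P\ \overset{\beta}\longleftarrow\ \mathcal F_D\ \longrightarrow\ (\Hilb V)^k,
$$
where $\alpha$ and $\beta$ are given by $\cO_{S'}(C')$ and $\cO_{S'}(nH-\sum w_iD_i')$. Since smooth morphisms are open, it suffices to show that all four are smooth at the marked points.

For the outer two we apply Lemma~\ref{lem:flag}. The vanishing for $D$ is Lemma~\ref{lem:reg}. The vanishing for $C$ follows from
$$
0\longrightarrow\cO_V\longrightarrow\cI_{C/V}(s)\longrightarrow\cO_S(sH-C)\longrightarrow0 .
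$$
The morphism $\alpha$ is smooth because $H^1(S,L)=0$.

For $\beta$, let $\Lambda'\to\Lambda$ be a small extension with kernel $J$. Suppose we are given deformations $D_{i,\Lambda}\subset S_\Lambda$, a lift $S_{\Lambda'}$ of $S_\Lambda$, and a lift to $S_{\Lambda'}$ of the line bundle $\cO(nH-\sum w_iD_{i,\Lambda})$. The obstruction to lifting $D_{i,\Lambda}$ to $S_{\Lambda'}$ is a class $o_i\in H^1(\cO_{D_i}(D_i))\otimes J$. Its image under the coboundary map
$$
\partial:\ \bigoplus_i H^1(\cO_{D_i}(D_i))=H^1(\cO_D(D))\longrightarrow H^2(\cO_S)
$$
is the obstruction to lifting the line bundle $\cO(D_{i,\Lambda})$. Obstructions for line bundles are additive and $H$ lifts, so $\partial(\sum w_io_i)=0$.

The map $\partial$ is dual to $H^0(\omega_S)\to H^0(\omega_S|_D)$, so it is injective by Lemma~\ref{lem:reg}. As each $w_i$ is nonzero, all $o_i$ vanish, and all $D_{i,\Lambda}$ lift. The resulting line bundle is the given one because $H^1(\cO_S)=0$.
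\end{proof}

The next lemma allows us to recover the weighted curve from $C$.

\begin{lem}\label{lem:unique}
Let $D,D'$ be reduced $r$-regular curves on a smooth $S\in|sH|$ with $s>3r$. Let $Z,Z'$ be divisors supported on $D,D'$ respectively. If $nH-Z\sim n'H-Z'$, then $Z=Z'$.
\end{lem}

\begin{proof}
Let $B\subset S$ be an irreducible curve. The bundle $N_{D/V}^\vee(r)$ is globally generated, with determinant $\cO_D((2r-s)H-D)$. Hence $B\cdot D\le(2r-s)\deg B$ if $B\subset D$. For arbitrary $B$ we have $B\cdot D\le r\deg B$, since $rH-D$ is nef. The same inequalities hold for $D'$.

It follows that $B\cdot(D+D')<0$ for every component $B$ of $D+D'$. Therefore the intersection matrix of these components is negative definite. Since $(Z-Z')^2=(n-n')^2H^2\ge0$, we get $Z=Z'$.
\end{proof}

\section{Unobstructed auxiliary curves}\label{sect:aux}

\subsection{Nodal curves with a given dual graph}

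The following curves serve two purposes. They let us change the genus one unit at a time, and they supply the many components of Corollary~\ref{cor:main}.

\begin{prop}\label{prop:graph}
Let $m\ge1$ and $1\le k\le2m^2$. Let $G$ be a subset of $\{1,\dots,m\}\times\{1,\dots,k\}$, and let $X\subset V$ be a curve. Then there is a $70m$-regular nodal curve
$$
\Theta=B_1\cup\dots\cup B_m\cup M_1\cup\dots\cup M_k,
$$
disjoint from $X$, with the following properties.
\begin{enumerate}
\item The $B_i$ are mutually disjoint curves of type $(1,11m)$, and the $M_j$ are mutually disjoint curves of type $(1,1)$.
\item $B_i$ and $M_j$ meet in one point if $(i,j)\in G$, and are disjoint otherwise.
\item $\Theta$ is unobstructed. All curves in a Zariski neighbourhood of $[\Theta]$ are nodal and have the same dual graph, with components of the same degrees.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: construction.} Let $\pi:V\to\PP^3$ be a finite linear projection. A general union of lines in $\PP^3$ has maximal rank \cite{HH}, so $k\le2m^2$ general lines form a $4m$-regular curve. Let $M=\bigsqcup M_j$ be its preimage. Each $M_j$ is of type $(1,1)$ and misses $X$. Since $\pi_*\cO_V$ is a $4$-regular vector bundle, $\cI_{M/V}$ is $(4m+4)$-regular. Hence $M$ is $8m$-regular.

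Choose general hyperplane sections $T_1,\dots,T_m$. They are smooth and transversal to $M$, and no four of them meet. The sets $T_i\cap M$ are mutually disjoint and $8m$-regular. For $(i,j)\in G$ choose a point of $T_i\cap M_j$, and let $Q_i$ be the set of chosen points on $T_i$. It is again $8m$-regular.

Put $\ell=11m$. For $i=1,\dots,m$ in turn, let $B_i\subset T_i$ be cut out by a general form $f_i$ of degree $\ell$ vanishing on $Q_i$. Then $B_i$ is smooth and avoids any given finite subset of $T_i\setminus Q_i$. We can therefore make it disjoint from $X$, from $M\setminus Q_i$, and from the earlier $B_{i'}$. This gives (1) and (2).

\smallskip
\textbf{Step 2: regularity.} A point $p\in B_i$ lies on at most two of the other $T_{i'}$, and $f_{i'}(p)\ne0$ for those indices. Multiply these forms $f_{i'}$ by the linear equations of the $T_{i'}$ not containing $p$. We see that the forms of degree $e=m+2\ell$ vanishing on $\bigcup_{i'\ne i}B_{i'}$ have no base point on $B_i$. Choose two of them without a common zero on $B_i$. By the Koszul complex they define a surjection
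$$
H^0(\cO_{B_i}(e+\ell+2))^{\oplus2}\longrightarrow H^0(\cO_{B_i}(2e+\ell+2)),
$$
since $H^1(\cO_{B_i}(\ell+2))=0$. The sections on the left come from forms on $\PP^N$. Hence every section of $\cO(2e+\ell+2)$ on $\bigsqcup B_i$ comes from a form. So $\bigsqcup B_i$ is $60m$-regular, and $\Theta$ is $70m$-regular.

\smallskip
\textbf{Step 3: deformations.} By Lemma~\ref{lem:reg}, the set $Q_i$ imposes independent conditions on the sections of $\cO_{B_i}(\ell)$, and on those of $\omega_V(\ell)|_{B_i}=\omega_{B_i}(-1)$. By the Riemann--Roch theorem, the second statement means that
\begin{equation}\label{eq:nopole}
H^0(\cO_{B_i}(1)(Q_i))=H^0(\cO_{B_i}(1)).
\end{equation}

Let $v:\cI_{\Theta/V}\to\cO_\Theta$ be a first order deformation of $\Theta$. Near a point of $Q_i$, choose coordinates with
$$
T_i=\{y=0\},\qquad B_i=\{y=z=0\},\qquad\Theta=\{xy=z=0\}.
$$
On $B_i\setminus Q_i$, the component of $v$ normal to $T_i$ is a section of $\cO_{B_i}(1)$. Near the chosen point it equals $v(xy)/x$, so its pole is at most simple. By \eqref{eq:nopole} there is no pole. Hence $v(xy)$ vanishes at the node, that is, $v$ smooths no node.

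Let $\mathcal Y$ be the scheme of deformations $B_i',M_j'$ of the components, together with a point of $B_i'\cap M_j'$ for each $(i,j)\in G$. The components are unobstructed. So $\mathcal Y$ is cut out, in the smooth scheme where the points are only required to lie on the $M_j'$, by two equations for each node. These equations have independent differentials. Indeed, moving a point along $M_j$ gives the direction normal to $T_i$, and $H^0(\cO_{B_i}(\ell))$ gives the directions normal to $B_i$ in $T_i$, independently at all points of $Q_i$. Thus $\mathcal Y$ is smooth at the given point.

Near this point the unions of the components form a flat family of nodal curves. The tangent map of $\mathcal Y\to\Hilb V$ is surjective, because no first order deformation smooths a node. Therefore $\Hilb V$ is smooth at $[\Theta]$ and this morphism is smooth, which proves (3).
\end{proof}

\subsection{Curves adjusting the degree}

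\begin{lem}\label{lem:moving}
There is an integer $r_0$ with the following property. For every curve $X\subset V$ there are mutually disjoint unobstructed smooth curves $R_1,\dots,R_t$, disjoint from $X$, such that the sum of their regularities is at most $r_0$ and
$$
\gcd(h,\deg R_1,\dots,\deg R_t)=\delta .
$$
\end{lem}

\begin{proof}
Curves of type $(1,1)$ show that $\delta$ divides $h$. Fix finitely many unobstructed smooth connected curves whose degrees have greatest common divisor $\delta$. It suffices to replace each such curve $R$ by an unobstructed smooth curve that misses a given curve $X$, has the same degree modulo $h$, and has regularity bounded independently of $X$.

Suppose that $R$ is $r$-regular. Take a general $S\in|(r+3)H|$ containing $R$, and a general $R'\in|(2r+6)H-R|$ on $S$. By Proposition~\ref{prop:transfer}, $R'$ is smooth, connected and unobstructed. We have $\deg R'\equiv-\deg R\pmod h$ and $R'\not\subset X$. If already $R\not\subset X$, then $S\cap X$ is finite and $R'$ misses $X$. So it is enough to perform this operation twice. At each stage the degree is bounded independently of $X$, and smooth connected curves of bounded degree have bounded regularity.
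\end{proof}

\begin{rmk}\label{rmk:delta}
Suppose that $V$ is rationally connected, for example Fano. After attaching suitable smooth very free rational curves, any smooth curve in $V$ deforms to a smooth curve whose normal bundle has no $H^1$ \cite{GHS,AK}. Hence $\delta$ divides its degree. Smooth curves generate the Chow group of $1$-cycles \cite{Hironaka}, so $\delta$ divides the degree of every curve.
\end{rmk}

\section{Curves lying on a fibred surface}\label{sect:fibred}

\subsection{Negative curves}

To reach genera that are linear in the degree, we use divisors close to the fibre class of a fibration. Let $[D]\in\mathcal H_r$. Suppose that one connected component $E_0$ of $D$ is the base curve of a Lefschetz pencil $\{T_\lambda\}$ of hyperplane sections of $V$, and that no singular point of a member $T_\lambda$ lies on $D$. On a smooth $S\in|sH|$ containing $D$, the class
$$
F=H-E_0
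$$
moves in the base point free pencil $F_\lambda=T_\lambda|_S-E_0$. We have $F^2=0$ and $H\cdot F=(s-1)h$. For $s>1$, every component of $D$ has positive intersection with $F$.

\begin{prop}\label{prop:negative}
Let $r\ge2$ and $s=4r$, and let $S\in|sH|$ be very general among the surfaces containing $D$. Then every irreducible curve $B\subset S$ not contained in $D$ satisfies
$$
-B^2\le2\,(H\cdot B)(F\cdot B).
$$
\end{prop}

\begin{proof}
We first prove a dichotomy.

\begin{claim}\label{claim:dichotomy}
Either $B^2\ge-H\cdot B$, or $F\cdot B\ge s-r$.
\end{claim}

Put $U=H^0(\PP^N,\cI_D(s))$. The relative Hilbert scheme of the family of surfaces has countably many components. Since $S$ is very general, $B$ therefore moves in a family dominating $U$. We obtain a smooth connected variety $Q$, \'etale over $U$, a smooth family $\mathcal B\to Q$ of connected curves, and a morphism $\varphi:\mathcal B\to V$ sending each fibre birationally onto a curve $B_q\subset S_q$. The three intersection numbers in the claim are the same for $B_q$ as for $B$.

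Suppose that $\varphi$ is dominant. Let $\tilde B$ be a general fibre, over $q\in Q$. Let $\mathcal N$ and $\mathcal N'$ be the normal sheaves, modulo torsion, of the maps from $\tilde B$ to $V$ and to $S_q$. There is an exact sequence
$$
0\longrightarrow\mathcal N'\longrightarrow\mathcal N\longrightarrow\varphi^*\cO(s)\longrightarrow0 .
$$
The differential of $\varphi$ gives a generically surjective map $U\otimes\cO_{\tilde B}\to\mathcal N$. Differentiating the equation of $S_q$ shows that its composite with $\mathcal N\to\varphi^*\cO(s)$ is the evaluation map, up to sign.

Let $\mathcal K$ be the kernel of $U\otimes\cO_{\PP^N}\to\cI_D(s)$. We obtain a nonzero map $\varphi^*\mathcal K\to\mathcal N'$ on $\tilde B$. Since $\cI_D(s)$ is $0$-regular, $\mathcal K$ is $1$-regular, and $\mathcal K(1)$ is globally generated. Hence $\deg\mathcal N'\ge-H\cdot B$. On the other hand
$$
\deg\mathcal N'\le2g(\tilde B)-2-K_{S_q}\cdot B_q\le B^2 .
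$$
This is the first alternative.

Suppose that $\varphi$ is not dominant. The closure $T$ of its image is then an irreducible surface, because $D$ is the base locus of $U$. By Bertini's theorem, $S_q\cap(T\setminus D)$ is irreducible for general $q$, and so its closure is $B_q$. If $T$ is a member of the pencil, then $B_q$ is the support of a fibre, and $B^2=0$.

Otherwise choose $\lambda$ such that $T\cap T_\lambda$ contains an irreducible curve $Y\not\subset D$. Take an equation of $D$ of degree $r$ that does not vanish on $Y$, and multiply it by $s-r$ general linear forms. The product has at least $s-r$ isolated zeros on $Y\setminus D$, and hence so does a general element of $U$. These zeros lie on $B_q\cap F_\lambda$, while $B_q\not\subset F_\lambda$ for general $q$. Thus $F\cdot B\ge s-r$, and the claim is proved.

\smallskip
Next we show that every fibre $F_\lambda$ is irreducible. If not, it has a component $B$ with $H\cdot B\le(s-1)h/2$. The surface $S$ avoids the singular points of the members of the pencil, so $B$ lies in the smooth locus of $T_\lambda$. Its self-intersection number on $T_\lambda$ is at most $(H\cdot B)^2/h$, by the Hodge index theorem on a resolution of $T_\lambda$. Comparing the adjunction formulas on $S$ and on $T_\lambda$, we get
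$$
B^2\le\frac{(H\cdot B)^2}h-(s-1)H\cdot B\le-\frac{s-1}2\,H\cdot B
$$
on $S$. Since $F\cdot B=0$, this contradicts the claim.

Thus $F\cdot B=0$ implies $B^2=0$, and the proposition holds in this case. It also holds if $F\cdot B\ge1$ and $B^2\ge-H\cdot B$. Finally, if $F\cdot B\ge s-r$, then adjunction gives
$$
-B^2\le2+K_S\cdot B\le(s+3)H\cdot B\le2(H\cdot B)(F\cdot B).\qedhere
$$
\end{proof}

\begin{lem}\label{lem:nef}
Let $\gamma$ be a divisor on $S$ orthogonal to $H$ and $F$, and let $a,b\ge0$ satisfy $-\gamma^2\le ab/81$. If $B$ is an irreducible curve with $-B^2\le320(H\cdot B)(F\cdot B)$, then $(aH+bF+\gamma)\cdot B\ge0$.
\end{lem}

\begin{proof}
Write $B\equiv\alpha H+\beta F+B_0$ with $B_0$ orthogonal to $H$ and $F$. Then $\alpha=(F\cdot B)/(H\cdot F)$ and
$$
B^2-B_0^2=2\alpha\,H\cdot B-\alpha^2H^2\le2(H\cdot B)(F\cdot B).
$$
Hence $-B_0^2\le322(H\cdot B)(F\cdot B)$. The intersection form is negative definite on $H^\perp$, so
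$$
(\gamma\cdot B)^2=(\gamma\cdot B_0)^2\le\gamma^2B_0^2\le4ab(H\cdot B)(F\cdot B)\le(aH\cdot B+bF\cdot B)^2.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The scheme $\mathcal H_m$ is open in $\mathcal H_{m'}$ for $m'\ge m$. At the cost of multiplying $A$ by a constant, we may therefore assume that $m\ge\max(r_0+37,\,1280h)$. Put
$$
r=80m,\qquad s=320m,\qquad\epsilon=mh(s-m-1).
$$
Then $s\le m^2$ and $4\epsilon\le m^3$. Note that \eqref{eq:range} implies $d\ge A^2m^2$. We take $A\ge1$. All constants below, including those implied by $O(\cdot)$, depend only on $V\subset\PP^N$.

\medskip\noindent
\textbf{Step 1: the surface and the divisor.} Let $[\Gamma]\in\mathcal H_m$, and choose $R_1,\dots,R_t$ disjoint from $\Gamma$ by Lemma~\ref{lem:moving}. Since $\delta$ divides $d$, there are integers $c_i$ such that
\begin{equation}\label{eq:ci}
2h<c_i\le3h,\qquad d+\sum c_i\deg R_i\equiv0\pmod h .
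\end{equation}
Let $u$ and $\nu$ be integers, to be determined, with $0\le u\le s-2$ and $0\le\nu<4\epsilon$. We choose the following curves in turn, each disjoint from all the earlier ones:
\begin{itemize}
\item a curve $\Theta$ as in Proposition~\ref{prop:graph}, with $k=m^2+u$ and with exactly $\nu$ nodes;
\item eight curves $E_j,E_j'$ ($1\le j\le4$) of type $(1,m)$;
\item the base curve $E_0$ of a general Lefschetz pencil.
\end{itemize}
Let $D$ be the union of all these curves, including $\Gamma$ and the $R_i$. The sum of their regularities is at most
$$
m+r_0+70m+8(m+4)+5\le r,
$$
so $[D]\in\mathcal H_r$. The hyperplanes tangent to $V$ at some point of a given curve form a set of codimension at least $3$. Hence no member of the pencil is singular at a point of $D$. Let $S$ be as in Proposition~\ref{prop:negative}. On $S$ we have $E_j^2=E_j'^2=-\epsilon$ for $j\ge1$.

For integers $a,b,x_1,\dots,x_4$, put
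\begin{gather*}
\Delta=2h\Gamma+\sum c_iR_i+\Theta+\sum_{j=1}^4(E_j+E_j'),\qquad
\gamma=2\sum_{j=1}^4x_j(E_j'-E_j),\\
L=aH+bF+\gamma-\Delta .
\end{gather*}
The class $\gamma$ is orthogonal to $H$, $F$, $K_S$ and $\Delta$, and $\gamma^2=-8\epsilon\sum x_j^2$. By adjunction, all intersection numbers needed in the next step depend only on $\Gamma$, the $R_i$ and the integer parameters. We may therefore determine the parameters first, and choose $\Theta$ and $S$ afterwards.

\medskip\noindent
\textbf{Step 2: the degree and the genus.} Put $e=H\cdot\Delta=F\cdot\Delta$. Then $e=e_0+uh$, where $e_0$ does not depend on $u$ or $\nu$, and $h$ divides $d+e_0$ by \eqref{eq:ci}. The condition $H\cdot L=d$ reads
\begin{equation}\label{eq:degree}
ash+b(s-1)h=d+e_0+uh .
\end{equation}
For every integer $a$ it has exactly one integer solution $(u,b)$ with $0\le u\le s-2$. From now on $u$ and $b$ are these functions of $a$. Using \eqref{eq:degree}, we find
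\begin{equation}\label{eq:square}
L^2=2ad-a^2sh-2be+\Delta^2+\gamma^2 .
\end{equation}
Each node of $\Theta$ adds $2$ to $\Delta^2$. So the arithmetic genus of $L$ has the form
\begin{equation}\label{eq:genus}
p_a(L)=g_0(a)+\nu-4\epsilon\sum x_j^2,
\end{equation}
where $g_0(a)$ is its value for $\nu=x_1=\dots=x_4=0$.

We estimate $g_0(a)$ for $0\le a\le a_1:=\lfloor d/(2sh)\rfloor$. The curve $\Gamma$ lies in a complete intersection of two members of $|mH|$, so $\deg\Gamma\le m^2h$. Also $-m\deg\Gamma\le\chi(\cO_\Gamma)\le\deg\Gamma$, so that $\Gamma^2=O(m^3)$ by adjunction. It follows that
$$
e=O(m^2),\qquad\Delta^2=O(m^3),\qquad\frac d{2sh}\le b=O\Bigl(\frac dm\Bigr).
$$
As a $1$-cycle on $V$, the divisor $L$ is numerically a multiple of $H^2$ minus $2h\Gamma+\sum c_iR_i$, and its degree is $d$. Hence $K_S\cdot L$ does not depend on $a$, and it is $O(md)$.

When $a$ changes by one, $u$ and $e$ change by $O(m)$, and $b$ changes by $O(1)$. The number $\Delta^2$ changes by $O(m^2)$, since each curve of type $(1,1)$ in $\Theta$ contributes $h(2-s)$. Thus \eqref{eq:square} and $m^2\le d$ give a constant $K$ such that
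\begin{equation}\label{eq:estimates}
\Bigl|g_0(a)-ad+\frac{a^2sh}2\Bigr|\le Kmd,\qquad
|g_0(a)-g_0(a-1)|\le Kd,\qquad4\epsilon\le Kd,
\end{equation}
where $a\ge1$ in the second inequality.

Put $a_*=3hr+s+3$. Choose an integer constant $K'$ so large that $a_0:=K'm$ satisfies
\begin{equation}\label{eq:a0}
a_0\ge2a_*,\qquad\frac{a_0}{162}\cdot\frac1{2sh}\ge4K .
\end{equation}
Now we choose $A$. Since $d\ge A^2m^2$, for large $A$ we have $a_1\ge d/(4sh)>a_0$, and
\begin{align*}
g_0(a_0)&\le(K'+K)md<g,\\
g_0(a_1)&\ge\frac34a_1d-Kmd\ge\frac{d^2}m\Bigl(\frac3{5120h}-\frac K{A^2}\Bigr)\ge g .
\end{align*}
We also take $A$ so large that $d>s^2h$ and $d/(2sh)>2h$.

There is then an integer $a$ with $a_0<a\le a_1$ and $g_0(a-1)<g\le g_0(a)$. By \eqref{eq:estimates}, $0\le g_0(a)-g\le Kd$. Write
$$
g_0(a)-g=4\epsilon\sigma-\nu,\qquad\sigma\ge0,\quad0\le\nu<4\epsilon,
$$
and write $\sigma=x_1^2+\dots+x_4^2$ by Lagrange's theorem. With these parameters, \eqref{eq:degree} and \eqref{eq:genus} give $H\cdot L=d$ and $p_a(L)=g$. Moreover, \eqref{eq:estimates} and \eqref{eq:a0} give
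\begin{equation}\label{eq:small}
-\gamma^2=8\epsilon\sigma\le4Kd\le\frac{ab}{162}\le\frac{(a-a_*)b}{81}.
\end{equation}

\medskip\noindent
\textbf{Step 3: positivity.} We have
$$
L-(s+3)H=\bigl((a-a_*)H+bF+\gamma\bigr)+\bigl(3hrH-\Delta\bigr).
$$
If $X\subset S$ is a $\rho$-regular curve, then $\rho H-X$ is nef. The coefficients of $\Delta$ are at most $3h$, so the second summand is nef.

We check the first summand on an irreducible curve $B$. If $B\not\subset D$, then Proposition~\ref{prop:negative}, Lemma~\ref{lem:nef} and \eqref{eq:small} apply. If $B$ is $E_j$ or $E_j'$ with $j\ge1$, then $H\cdot B=F\cdot B=mh$ and $-B^2=\epsilon\le320m^2h$, so Lemma~\ref{lem:nef} applies again. The other components of $D$ are orthogonal to $\gamma$, and $H$ and $F$ are nef. Hence $L-(s+3)H$ is nef.

\medskip\noindent
\textbf{Step 4: proof of (1).} We have $L=(a+b)H-Z$, where
$$
Z=2h\Gamma+\sum c_iR_i+\Theta+\sum_{j=1}^4\bigl((1+2x_j)E_j+(1-2x_j)E_j'\bigr)+bE_0 .
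$$
All coefficients of $Z$ are nonzero, so Proposition~\ref{prop:transfer} applies. A general $C\in|L|$ is smooth and connected, of degree $d$ and genus $g$. All the auxiliary curves are unobstructed. Hence $\Hilb V$ has the same singularity type at $[C]$ and at $[\Gamma]$.

\medskip\noindent
\textbf{Step 5: proof of (2).} For a component $W$ of $\mathcal H_m$, let $W^\circ$ be the open set of its points lying on no other component. Choose $[\Gamma]\in W^\circ$, construct $C$, and let $W'$ be a component of $\Hilb^{sc}_{d,g}V$ through $[C]$. By Proposition~\ref{prop:transfer}(1), $W'$ and $W$ have the same multiplicity.

Observe that $\Gamma$ is exactly the part of $Z$ with coefficient $2h$, because the other coefficients are odd or larger than $2h$. By Proposition~\ref{prop:transfer}(2), a general member $C'$ of $W'$ therefore has the following property. It lies on a smooth $S'\in|sH|$ with $C'\sim nH-Z'$, where $Z'$ is supported on a reduced $r$-regular curve and the part of $Z'$ with coefficient $2h$ belongs to $W^\circ$.

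Since $d>s^2h$, the surface $S'$ is determined by $C'$. By Lemma~\ref{lem:unique}, so is $Z'$. Thus $W'$ determines $W$, and the theorem is proved. \qed

\section{Non-reduced components of the Hilbert scheme}\label{sect:nonreduced}

\subsection{A component of multiplicity two}

To apply Theorem~\ref{thm:main} we need one non-reduced component to start from. For the $3$-folds of \cite{Mumford,MN,Nasu3,NasuFano} we could use the components constructed there. The following construction works for every $V$ under consideration and gives the exact multiplicity. It is close in spirit to the non-reduced Noether--Lefschetz loci attached to weighted sums of lines in \cite{Maclean,Dan}.

\begin{prop}\label{prop:double}
There is a smooth connected curve $C_0\subset V$ at which $\Hilb V$ has the singularity type of $\Spec\mathbb C[t]/(t^2)$.
\end{prop}

\begin{proof}
\textbf{Step 1: the curve.} Let $E=\{l_1=l_2=0\}$ be a curve of type $(1,1)$, let $q\in E$, and let $s\ge8$. Let $S$ be the surface $l_1P-l_2Q=0$, where $P,Q$ are general forms of degree $s-1$ vanishing at $q$. Its only singularity is an ordinary double point at $q$. In suitable analytic coordinates there,
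$$
S=\{xy=z^2\},\qquad E=\{x=z=0\}.
$$
Put $\mathcal G=\cO_S(-3E)$. Near $q$ this is the ideal $x\cdot(x,z)$.

Let $C_0$ be a general member of $|nH+3E|$ with $n\gg0$, so that $\cI_{C_0/S}\simeq\mathcal G(-n)$. Near $q$ its ideal is $(\alpha x+\beta z,\alpha z+\beta y)$, where $\alpha$ and $\beta$ do not both vanish at $q$. Hence $C_0$ is smooth. The sheaf $\mathcal G$ is maximal Cohen--Macaulay on the Gorenstein surface $S$. So for $n\gg0$ we have
$$
H^1(\mathcal G(-n))=H^1(\mathcal G(s-n))=\Ext^1_S(\mathcal G(-n),\cO_S)=0 .
$$
The first vanishing shows that $C_0$ is connected. By the second and Lemma~\ref{lem:flag}, the deformation functor of the flag $(C_0,S)$ is smooth over that of $C_0$. By the third, it is also smooth over the functor $\mathcal D$ of pairs $(S_\Lambda,\mathcal G_\Lambda)$, where $S_\Lambda$ deforms $S$ in $V$ and $\mathcal G_\Lambda$ is a flat deformation of $\mathcal G$ on $S_\Lambda$. It therefore suffices to find the singularity type of a hull of $\mathcal D$.

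\smallskip
\textbf{Step 2: a morphism to $\mathcal D$.} Consider the family
\begin{equation}\label{eq:versal}
\{x=z-t=0\}\ \subset\ \{xy=z^2-t^2\}.
\end{equation}
It is versal for the germ at $q$ of the flag $E\subset S\subset V$. Equipped with the module $(x,z-t)$, it is also versal for the germ of the pair $(S\subset V,\mathcal G)$. Indeed, in both cases every deformation comes from a deformation of the matrix $\left(\begin{smallmatrix}x&z\\z&y\end{smallmatrix}\right)$. Modulo coordinate changes and column operations, the first order deformations of this matrix are spanned by a constant skew-symmetric matrix.

The deformation functor $\mathcal F$ of the global flag $(E,S)$ is smooth by Lemma~\ref{lem:flag}. The parameter $t$ is a function on it with nonzero differential, as we see by varying $P(q)$ and $Q(q)$. Let $\mathcal F'\subset\mathcal F$ be defined by $t^2=0$. Equivalently, $\mathcal F'$ consists of the flags for which $S_\Lambda$ is a trivial deformation near $q$. It has the singularity type of $\Spec\mathbb C[t]/(t^2)$.

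If $t^2=0$, then on the surface \eqref{eq:versal} we have
$$
(z-t)^3=z^2(z-3t)=xy(z-3t).
$$
So for $(E_\Lambda,S_\Lambda)\in\mathcal F'(\Lambda)$, the ideal $\cI_{E_\Lambda}^3$ on $S_\Lambda\setminus\{q\}$ extends across $q$ as $x\cdot(x,z-3t)$. Since $(3t)^2=0$, this extension $\mathcal G_\Lambda$ is a flat deformation of $\mathcal G$. It has depth two, so it is the direct image of its restriction to $S_\Lambda\setminus\{q\}$ and does not depend on the coordinates. We obtain a morphism $\Phi:\mathcal F'\to\mathcal D$, and it remains to prove that $\Phi$ is smooth.

\smallskip
\textbf{Step 3: smoothness of $\Phi$.} Let $\Lambda'\to\Lambda$ be a small extension with kernel $J$. Let $(E_\Lambda,S_\Lambda)\in\mathcal F'(\Lambda)$, and let $(S',\mathcal G')\in\mathcal D(\Lambda')$ lift $(S_\Lambda,\mathcal G_\Lambda)$. By versality, we can lift the local coordinates so that near $q$
$$
S'=\{xy=z^2-\tau^2\},\qquad\mathcal G'\simeq(x,z-\tau),
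$$
where $\tau\in\Lambda'$ lifts $3t$. Put $\eta=\tau^2\in J$.

We compare local lifts to $\mathcal G'$ of the inclusion $\mathcal G_\Lambda\subset\cO_{S_\Lambda}$. Near $q$ we use multiplication by $x$. On the chart $y\ne0$, with coordinates $y,z$, its image is generated by
$$
(z^2-\eta)(z-\tau)=z^3-\tau z^2-\eta z .
$$
The curve $E\setminus\{q\}$ is affine, so $E_\Lambda\setminus\{q\}$ lifts to a divisor $E^\circ$ on $S'\setminus\{q\}$. Away from $q$ we use local lifts with image $\cI_{E^\circ}^3$. Over a punctured disc around $q$ in $E$, write $E^\circ$ as $z=\tau/3+\psi(y)$, where $\psi$ takes values in $J$. There $\cI_{E^\circ}^3$ is generated by
$$
\Bigl(z-\frac\tau3-\psi\Bigr)^3=z^3-\tau z^2+\frac\eta3z-3\psi z^2 .
$$

The differences of the local lifts form a $1$-cocycle with values in $\mathcal Hom(\mathcal G,\cO_S)\otimes J=\cO_S(3E)\otimes J$. Its image in $H^1(\cO_S(3E)/\cO_S)\otimes J$ is represented on the punctured disc by
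$$
\phi=\frac{3\psi}z-\frac{4\eta}{3z^2}.
$$
This class comes from $H^1(\cO_S(3E))\otimes J$, so its coboundary in $H^2(\cO_S)\otimes J$ is zero. By Serre duality,
\begin{equation}\label{eq:residue}
\Res_{y=0}\Res_{z=0}(\phi\,\omega)=0\qquad\text{for every }\omega\in H^0(\omega_S).
\end{equation}

The sheaf $\omega_S(-1)$ is globally generated, and $l_1,l_2$ generate the ideal of $E$. Hence there is a section $\omega$ that near $q$ has the form
$$
\omega=(u_1z+u_2x)\,\frac{dy\wedge dz}y,\qquad u_1(q)\ne0 .
$$
As $x=z^2/y$ on $S$, the residue \eqref{eq:residue} for this $\omega$ is $\pm\frac43u_1(q)\eta$. Therefore $\eta=0$, and $\{x=z-\tau/3=0\}$ is a flat lift of $E_\Lambda$ near $q$.

Now $\phi=3\psi/z$ defines a class in $H^1(\cO_S(E)/\cO_S)\otimes J$. The coboundary map $H^1(\cO_S(E)/\cO_S)\to H^2(\cO_S)$ is dual to $H^0(\omega_S)\to H^0(\omega_S|_E)$, and so it is injective by Lemma~\ref{lem:reg}. Thus $\psi/z$ is the difference of a section of $(\cO_S(E)/\cO_S)\otimes J$ near $q$ and a section on $E\setminus\{q\}$.

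We modify our two partial lifts of $E_\Lambda$ by these sections. They then glue to a lift $E'\subset S'$, and $(E',S')\in\mathcal F'(\Lambda')$ because $\eta=0$. We modify the local maps $\mathcal G'\to\cO_{S'}$ by three times local representatives of the same sections. They then all have image $\cI_{E'}^3$ away from $q$, and their differences lie in $\cO_S\otimes J$. Since $H^1(\cO_S)=0$, they can be made to glue. Hence $(S',\mathcal G')=\Phi(E',S')$, as required.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}

Put $n=\lfloor\mu/(71A)\rfloor$. We take $\mu_0$ so large that $C_0$ is $n$-regular. For each subset $G$ of $\{1,\dots,n\}\times\{1,\dots,n^2\}$, Proposition~\ref{prop:graph} gives a $70n$-regular curve $\Theta_G$ disjoint from $C_0$. Both $\Theta_G$ and $\Theta_G\sqcup C_0$ belong to $\mathcal H_{71n}$. The first lies on a unique component, which is generically smooth. By Proposition~\ref{prop:double}, the second lies on a unique component, which has multiplicity two.

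By Proposition~\ref{prop:graph}(3), in either case the general member of the component determines $G$ up to permutations of the two index sets. So $\mathcal H_{71n}$ has at least
$$
\frac{2^{n^3}}{n!\,(n^2)!}
$$
components of each kind, and this number exceeds $2^{n^3/2}$ for large $n$. The inequality $71An\le\mu$ is \eqref{eq:range} with $m=71n$. The corollary now follows from Theorem~\ref{thm:main}(2). \qed

\end{document}
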